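\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rqe}[theo]{Remark}
\numberwithin{equation}{section}

\def\L{\mathcal{L}}
\def\M{\mathcal{M}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\bfO{\mathbf{O}}
\def\grO{\overline{\mathbf{O}}}
\def\dU{\dot{\mathbf{U}}}
\def\dB{\dot{\mathbf{B}}}
\def\m{\mathfrak{m}}
\def\la{\lambda}
\def\La{\Lambda}
\def\ab{\mathrm{ab}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\cf}{cf}

\title{Quantum reductive monoids over general base}
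\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chi and Jacques classified the reductive monoid schemes with a given split unit group by weight monoids. We show that the classification remains true when the coordinate ring is finitely generated but is not assumed to be commutative, flat or finitely presented. The unit group may be a quantum group at any parameter over any connected base, with no restriction on roots of unity or on the characteristic. Normality is replaced by the maximal order property. We also treat twists and flat deformations of quantum groups, and prove that a reductive monoid has the same noncommutative deformations as its unit group.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and motivations}
Let $G$ be a split reductive group with weight lattice $X$, dominant weights $X^+$ and Weyl group $W$. Over an algebraically closed field, the normal irreducible affine monoids with unit group $G$ were classified by Renner, Vinberg and Rittatore \cite{Ren,Vin,Rit}. They correspond to the \emph{weight monoids}, that is, the sets $\L=K\cap X^+$ where $K\subset X_\QQ$ is a $W$-stable rational polyhedral cone with nonempty interior. Chi and Jacques \cite[Theorem 3.7]{CJ} extended this to any connected base scheme, for monoid schemes that are affine, flat and finitely presented with integral normal geometric fibers.

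Their monoids are defined by means of Lusztig's dual canonical basis, so they are specializations of noncommutative bialgebras. Their proof that there are no other monoids belongs to commutative geometry. It uses one-parameter subgroups, invariant valuations and an integrality theorem of Grosshans \cite{Gro}. This suggests the following question:
\[\textit{Does the classification depend on the commutativity of the coordinate ring?}\]

Let $\bfO$ be Lusztig's quantized coordinate ring of $G$. It is a Hopf algebra over $\ZZ[v^{\pm1}]$, and the dual canonical basis splits it into finite free modules $\bfO[\la]$, $\la\in X^+$. For $P\subset X^+$ put $\bfO(P)\coloneqq\bigoplus_{\la\in P}\bfO[\la]$. Given a scheme $S$ and a global unit $q$ on $S$, we write $\bfO_S$ for the base change along $v\mapsto q$. For $q=1$ this is the coordinate ring of $G_S$.

\begin{defi}\label{def:intro}
A \emph{quantum reductive $G$-monoid} over $(S,q)$ is a quasi-coherent sheaf of bialgebras $A$, locally finitely generated as an algebra, together with a bialgebra homomorphism $\iota\colon A\to\bfO_S$ such that for every point $s\in S$:
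\begin{enumerate}
\item[(i)] the map on fibers $\iota_s\colon A_s\to\bfO_s$ is injective;
\item[(ii)] its image lies in no proper Hopf subalgebra of $\bfO_s$;
\item[(iii)] $A_s$ is a maximal order in its skew field of fractions.
\end{enumerate}
\end{defi}
We will see that (i) forces $A_s$ to be a noetherian domain, so that (iii) makes sense. Conditions (i) and (ii) express that $G$ is the unit group and is dense in each fiber. Condition (iii) is the usual noncommutative form of normality. We make no flatness assumption.

\subsection{Results and strategies}
\subsubsection{The classification theorem}
\begin{theo}[Theorem \ref{theo:classification} and Corollary \ref{cor:quantum}]\label{theo:intro}
Let $S$ be a nonempty connected scheme and let $q$ be any global unit on $S$. Then $\L\mapsto\bfO_S(\L)$ is an isomorphism between the following partially ordered sets:
\begin{itemize}
\item weight monoids in $X^+$, ordered by inclusion;
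\item isomorphism classes of quantum reductive $G$-monoids over $(S,q)$, ordered by the existence of a bialgebra homomorphism over $\bfO_S$.
\end{itemize}
In particular every quantum reductive $G$-monoid is free as a module and finitely presented as an algebra, and $\bfO_S$ is obtained from it by inverting one central group-like element.
\end{theo}
The case $q=1$ contains the theorem of Chi and Jacques. It also shows that their flatness hypothesis is redundant and that finite presentation can be weakened to finite type. Put $\M(\L)_S\coloneqq\Spec\bfO_S(\L)$ for $q=1$.

\begin{cor}\label{cor:intro}
Let $\M$ be an affine monoid scheme of finite type over a nonempty connected scheme $S$, and let $G_S\to\M$ be a homomorphism. Suppose that every fiber $\M_s$ is integral and normal and that $G_s\to\M_s^\times$ is an isomorphism. Then $\M\cong\M(\L)_S$ under $G_S$ for a unique weight monoid $\L$.
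\end{cor}

\subsubsection{Other quantizations}
The standard quantization plays no special role. In Definition \ref{def:reductive-Hopf} we introduce \emph{split reductive Hopf algebras} $H=\bigoplus_{\la\in X^+}H[\la]$ over a commutative ring. These are filtered Hopf algebras whose \emph{closed} fibers have, after a field extension, the same tensor category of comodules as a quantum group. The class contains all $2$-cocycle twists of quantum groups and all their flat deformations over artinian local rings. In this generality we call a sub-bialgebra of $H_s$ \emph{normal} if no strictly larger sub-bialgebra is a finitely generated left module over it.

\begin{theo}[Theorem \ref{theo:classification}]
Let $H$ be a split reductive Hopf algebra over a ring with nonempty connected spectrum. In Definition \ref{def:intro}, replace $\bfO_S$ by $H$ and condition {\rm(iii)} by normality. Then the resulting pairs $(A,\iota)$ are classified by weight monoids, through $\L\mapsto H(\L)$.
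\end{theo}

\subsubsection{Deformations}
By \cite{CJ}, a reductive monoid has no nontrivial commutative deformation in which the unit group stays fixed. The next result removes both restrictions.
\begin{theo}[Theorem \ref{theo:deformation}]
Let $R$ be an artinian local ring with residue field $k$, let $H_0$ be a split reductive Hopf algebra over $k$, such as $k[G]$, and let $\L$ be a weight monoid. The groupoid of flat bialgebra deformations of $H_0(\L)$ over $R$ is equivalent to the groupoid of flat Hopf algebra deformations of $H_0$ over $R$.
\end{theo}

\subsubsection{Strategy}
The main step is Theorem \ref{theo:finite}. It says that if $C\subset H_s$ is a nonzero finite-dimensional subcoalgebra with weight polytope $\Pi$, then
\[C\cdot H_s(n\Pi)=H_s((n+1)\Pi)\quad\text{for }n\gg0.\]
This takes the place of both the valuation theory and Grosshans's theorem. Its proof uses neither semisimplicity nor a Frobenius map, which is why it works for all $q$ and all characteristics. To pass from fields to a general base, we show that the condition $\iota(A)\subset H(\L)$ is open and closed, and then apply a fiberwise isomorphism criterion for noncommutative algebras.

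Two examples in \S\ref{sec:examples} show that finite generation cannot be dropped, and that it is not enough for the unit group to be generically reductive. We do not know whether (i) in Definition \ref{def:intro} can be replaced by the assumption that $A_s$ is a noetherian domain with Hopf envelope $\bfO_s$.

\subsection{Related work}
The definition of $\bfO(\L)$ is taken from Chi and Jacques \cite{CJ}, who use it at $v=1$. A sequel by Chi, described in \cite[\S1.2]{CJ}, treats monoid schemes with non-split unit group. Truncation by downward closed sets of weights goes back to Donkin \cite{Don}. Ganev \cite{Gan} studied the quantum Vinberg semigroup.

The maximal order property was proved for quantum determinantal rings by Lenagan and Rigal \cite{LR}. Rigal and Zadunaisky \cite{RZ} proved it for quantum Schubert varieties when $q$ is not a root of unity. Our Proposition \ref{prop:order} follows their method, which rests on Caldero's toric degeneration \cite{Cal}. Lemma \ref{lem:noetherian} is a version of the $R$-matrix argument of \cite[I.8]{BG}, and Lemma \ref{lem:PRV} is modeled on \cite{PRV}. For $q=1$, Theorem \ref{theo:finite} is a form of known finiteness results for reductive monoids, see \cite{Gro,Ren}.

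\subsection{Organization of the article}
In \S\ref{sec:construction} we construct the bialgebras $H(\L)$. The finiteness theorem is proved in \S\ref{sec:finite} and the classification in \S\ref{sec:classification}. Deformations are treated in \S\ref{sec:deformation}. Appendix \ref{sec:appendix} contains the fiberwise criterion.

\subsection{Notations and conventions}
We fix a based root datum $\Psi$, with simple roots $\alpha_i$ and simple coroots $\alpha_i^\vee$, and a symmetrization of its Cartan matrix. We write $\le$ for the dominance order, $w_0$ for the longest element of $W$, and $X_\ab$ for the group of $W$-invariant weights. ``Downward closed'' always refers to subsets of $(X^+,\le)$. Our description of weight monoids agrees with the definition in \cite{CJ} by \cite[Corollary 2.14]{CJ}.

A \emph{$W$-polytope} is the convex hull in $X_\QQ$ of a nonempty finite $W$-stable subset of $X$. The $W$-stable rational polyhedral cones are the sets $\bigcup_nn\Pi$, where $\Pi$ is a $W$-polytope containing $0$. If $\Pi$ is any $W$-stable convex set, then $\Pi\cap X^+$ is downward closed.

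For a module $H=\bigoplus_{\la\in X^+}H[\la]$ and $P\subset X_\QQ$, we put $H(P)\coloneqq\bigoplus_{\la\in P\cap X^+}H[\la]$. The symbols $H_{\le\la}$ and $H_{<\la}$ have the obvious meaning. The letter $R$ denotes a commutative ring, and $M_s\coloneqq M\otimes_R\kappa(s)$ for $s\in\Spec R$. Comodules are right comodules, and $\cf(V)$ is the span of the matrix coefficients of $V$. Thus $\cf(V\otimes V')=\cf(V)\cf(V')$, and $\cf(C)=C$ for a subcoalgebra $C$. The antipode is $\mathsf S$.

A noetherian domain $A$ is a \emph{maximal order} if no ring $A\subsetneq A'\subset\Frac A$ satisfies $aA'b\subset A$ with $a,b\ne0$. An equivalent condition \cite[5.1.4]{MR} is that $x\in\Frac A$ lies in $A$ as soon as $xJ\subset J$ or $Jx\subset J$ for a nonzero two-sided ideal $J$.

\section{Quantum reductive monoids: constructions}\label{sec:construction}
In this section we review the quantized coordinate ring and prove the existence part of the classification.

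\subsection{Definitions and basic properties}
Let $\dU$ be the modified quantized enveloping algebra of $\Psi$ over $\ZZ[v^{\pm1}]$, with divided powers $E_i^{(n)},F_i^{(n)}$ and canonical basis $\dB=\bigsqcup_{\la\in X^+}\dB[\la]$. The Hopf algebra $\bfO$ is spanned by the dual basis \cite[\S3]{L2}, and $\bfO[\la]$ is spanned by the part dual to the finite set $\dB[\la]$. Let $k$ be a field with an element $q\in k^\times$. By a \emph{representation} we mean a finite-dimensional unital $\dU_k$-module, or equivalently a finite-dimensional $\bfO_k$-comodule. We will use the following known facts.

\begin{enumerate}
\item[(O1)] For $P$ downward closed, $\bfO(P)\otimes\QQ(v)$ is the span of the matrix coefficients of the simple representations with highest weight in $P$ \cite[29.1, 29.2]{L1}. Hence $\bfO(P)$ is a subcoalgebra, $\bfO_{\le\la}\bfO_{\le\mu}\subset\bfO_{\le\la+\mu}$ and $\mathsf S(\bfO_{\le\la})\subset\bfO_{\le-w_0\la}$.

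\item[(O2)] The character of a representation is $W$-invariant \cite[\S2]{L2}. The Weyl module $\La_\la$ has Weyl's character, is generated by a highest weight vector $\eta_\la$, and has simple head $L_\la$. Its twist ${}^\omega\La_\la$ by the Chevalley involution is generated by a lowest weight vector $\eta_{-\la}$. Evaluation at $\eta_{-\la}\otimes\eta_\mu$ identifies $\Hom({}^\omega\La_\la\otimes\La_\mu,V)$ with the space of $x\in V$ of weight $\mu-\la$ such that, for all $i$,
\[E_i^{(n)}x=0\text{ for }n>\langle\alpha_i^\vee,\la\rangle,\qquad F_i^{(n)}x=0\text{ for }n>\langle\alpha_i^\vee,\mu\rangle.\]
See \cite[31.2.6]{L1}. Taking $\la=0$ and using $W$-invariance, we see that a representation generated by a highest weight vector of weight $\mu$ is a quotient of $\La_\mu$.

\item[(O3)] There are isomorphisms of representations $V\otimes V'\cong V'\otimes V$ of the following form \cite[32.1.5]{L1}, \cite[1.6]{L2}. If $x,x'$ have weights $\xi,\xi'$, then $x\otimes x'$ goes to a nonzero multiple of $x'\otimes x$ plus an element of $\sum_{\beta>0}V'_{\xi'-\beta}\otimes V_{\xi+\beta}$.

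\item[(O4)] The anti-involution of \cite[19.1.1]{L1} commutes with the coproduct. It defines a contravariant duality on representations that preserves characters and tensor products. Let $\nabla_\la$ be the contravariant dual of $\La_\la$. The anti-involution also turns the bimodule $\bfO$ into a module algebra for the quantum group of $\Psi\times\Psi$, and subcoalgebras are submodules.

Put $\grO_\la\coloneqq\bfO_{\le\la}/\bfO_{<\la}$ and $\grO\coloneqq\bigoplus\grO_\la$. By the refined Peter--Weyl theorem \cite[29.3.3, 27.1.7]{L1}, $\grO_\la$ is the dual Weyl module $\nabla_{(\la,\la)}=\nabla_\la\boxtimes\nabla_\la$. The product of $\grO$ is equivariant and multiplies the highest weight vectors, so it is the transpose of the Cartan map
\[\La_{(\la+\mu,\la+\mu)}\to\La_{(\la,\la)}\otimes\La_{(\mu,\mu)}.\]
This map is a split injection over $\ZZ[v^{\pm1}]$ by \cite[1.13]{L2}. Hence $\grO_\la\grO_\mu=\grO_{\la+\mu}$.

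\item[(O5)] There is a set $\Gamma\subset X^+\times\ZZ^r$, consisting of all lattice points of a rational polyhedral cone, with the following property. Each $\bfO[\la]$ has a basis $b_{\la,a}$ indexed by the $a$ with $(\la,a)\in\Gamma$, and in $\grO$ one has
\[b_{\la,a}b_{\mu,a'}\in v^{\ZZ}\,b_{\la+\mu,a+a'}+\sum_{a''<_{\mathrm{lex}}a+a'}\ZZ[v^{\pm1}]\,b_{\la+\mu,a''}.\]
In view of (O4), this is \cite[(2.1.1), Theorems 2.2 and 2.3]{Cal} for $\Psi\times\Psi$, with the string cone of Littelmann \cite{Lit}. The statements there concern simply connected groups. This suffices, because Weyl modules with their bases and Cartan maps depend only on the numbers $\langle\alpha_i^\vee,\la\rangle$.
\end{enumerate}

\begin{lem}\label{lem:vanishing}
Let $P$ be downward closed and let $V$ be a representation. Then $\cf(V)\subset\bfO_k(P)$ if and only if all weights of $V$ lie in $W\cdot P$. In this case $\Hom(V,\nabla_\la)=\Ext^1(V,\nabla_\la)=0$ for all $\la\in X^+\setminus P$.
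\end{lem}
\begin{proof}
Suppose that the weights of $V$ lie in $W\cdot P$ and let $\la\in X^+\setminus P$. Then $V$ and its contravariant dual $V'$ have no weight $\ge\la$. So $\Hom(\La_\la,V')=0$. In an extension of $\La_\la$ by $V'$, the lift of $\eta_\la$ of weight $\la$ is a highest weight vector, so the extension splits by (O2). Duality gives the two vanishing statements.

By (O4), $\bfO_k/\bfO_k(P)$ is a union of comodules with finite filtrations by the $\nabla_\la$, $\la\notin P$. So every comodule map $V\to\bfO_k$ lands in $\bfO_k(P)$, which means that $\cf(V)\subset\bfO_k(P)$. Conversely, if $\cf(V)\subset\bfO_k(P)$ then $V$ embeds in a sum of copies of $\bfO_k(P)$, whose weights lie in $W\cdot P$ by (O4).
\end{proof}

\subsection{The algebra associated to a weight monoid}
\begin{prop}\label{prop:order}
Let $\Pi$ be a $W$-polytope containing $0$. Put $K\coloneqq\bigcup_nn\Pi$ and $E\coloneqq\bigoplus_{n\ge0}\bfO(n\Pi)t^n\subset\bfO[t]$.
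\begin{enumerate}
\item The graded $\ZZ[v^{\pm1}]$-algebra $E$ has a finite homogeneous presentation.
\item For any $(k,q)$, the rings $\bfO_k$ and $\grO_k$ are domains, and $\bfO_k(K)$ is a noetherian maximal order.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a translation-invariant total order on $X$ refining $\le$, and order $\ZZ\times X\times\ZZ^r$ lexicographically. For $\gamma=(n,\la,a)$ put $b_\gamma\coloneqq b_{\la,a}t^n$. By (O1) and (O5), $b_\gamma b_{\gamma'}$ is a unit times $b_{\gamma+\gamma'}$ plus basis elements of smaller index. The algebra $E$ has basis $b_\gamma$ with $\gamma$ in
\[\Gamma_\Pi\coloneqq\{(n,\la,a)\mid n\ge0,\ \la\in n\Pi,\ (\la,a)\in\Gamma\}.\]
This is the set of lattice points of a rational polyhedral cone, hence a finitely presented monoid. It is well ordered, because it has finitely many elements for each $n$.

(1) Choose nonzero generators $\gamma_1,\dots,\gamma_m$ of $\Gamma_\Pi$ and finitely many defining relations, including the commutation relations. For each $\gamma\in\Gamma_\Pi$ choose a word $w_\gamma$ in the $b_{\gamma_j}$ of total index $\gamma$. By triangularity the $w_\gamma$ form a basis of $E$. Each defining relation $w=w'$ of the monoid lifts to a homogeneous relation in $E$, which expresses $w$ as a unit times $w'$ plus a combination of words of smaller index. Modulo these finitely many relations, any word of index $\gamma$ is a unit times $w_\gamma$ plus a combination of words of smaller index. By induction the $w_\gamma$ span the algebra so presented, which is therefore $E$.

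(2) For nonzero $f\in\bfO_k[t]$ let $\deg f$ be the largest index occurring in $f$. Then $\deg(fg)=\deg f+\deg g$. So $\bfO_k[t]$ is a domain, and the same argument applies to $\grO_k$. The degrees of the nonzero elements of a one-sided ideal of $E_k$ form an ideal of the monoid $\Gamma_\Pi$, which is finitely generated by Dickson's lemma. As $\Gamma_\Pi$ is well ordered, it follows that $E_k$ is noetherian. In particular $\deg$ extends to the nonzero elements of $\Frac E_k$.

Let $J\subset E_k$ be a two-sided ideal with an element $a\ne0$, and let $x\in\Frac E_k$ be nonzero with $xJ\subset J$. Then $n\deg x+\deg a\in\Gamma_\Pi$ for all $n\ge0$, so $\gamma\coloneqq\deg x$ lies in $\Gamma_\Pi$. Compare the leading terms of $xa$ and $b_\gamma a$. We find $c\in k$ such that $x'\coloneqq x-cb_\gamma$ is zero or has smaller degree. Since $x'J\subset J$, induction gives $x\in E_k$.

Finally let $A\coloneqq\bfO_k(K)$. Since $0\in\Pi$, we have $A=E_k/(t-1)$ and $A[t^{\pm1}]=E_k[t^{-1}]$. So $A$ is noetherian. Let $J\subset A$ be a nonzero two-sided ideal and let $x\in\Frac A$ satisfy $xJ\subset J$. The ideal $\tilde J\coloneqq E_k\cap J[t^{\pm1}]$ is finitely generated as a right ideal, so $t^nx\tilde J\subset\tilde J$ for some $n$. Thus $t^nx\in E_k$ and $x\in A$. The case $Jx\subset J$ is symmetric.
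\end{proof}

\subsection{Split reductive Hopf algebras}\label{sec:Hopf}
\begin{defi}\label{def:reductive-Hopf}
A \emph{split reductive Hopf algebra} of type $\Psi$ over $R$ is a Hopf algebra $H$ with a decomposition $H=\bigoplus_{\la\in X^+}H[\la]$ into finitely generated projective $R$-modules, such that:
\begin{enumerate}
\item[(i)] $H(P)$ is a subcoalgebra for every downward closed $P$;
\item[(ii)] for every maximal ideal $\m$ there are a field $k\supset R/\m$, an element $q\in k^\times$, and a $k$-linear monoidal equivalence between the finite-dimensional comodules of $\bfO_k$ and of $H_k$, which matches $\bfO_k(P)$-comodules with $H_k(P)$-comodules for every downward closed $P$.
\end{enumerate}
\end{defi}
The basic example is $\bfO_R$ for any $q\in R^\times$. Twisting by a Hopf $2$-cocycle changes neither the coalgebra nor the monoidal category of comodules \cite{Sch}, so it preserves this class. More examples are given in \S\ref{sec:deformation}.

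We will use (ii) through the following standard consequence of Tannakian reconstruction (see \cite[\S\S1.10, 1.11, 5.2]{EGNO}). Let $\mathcal C$ be the category of finite-dimensional $H_k$-comodules. The $H_k$-bicomodules form the monoidal category of ind-objects of $\mathcal C^{\mathrm{op}}\boxtimes\mathcal C$. In it, $H_k$ is the coend $\int^VV^\vee\boxtimes V$, and its product is induced by the tensor product of $\mathcal C$. Its subobjects are its subcoalgebras. Hence:
\begin{enumerate}
\item[(T)] The equivalence in (ii) induces an exact monoidal equivalence of bicomodule categories that carries the algebra $\bfO_k$ to the algebra $H_k$ and $\bfO_k(P)$ to $H_k(P)$. In particular it gives a bijection on subcoalgebras that preserves inclusions, products and finite-dimensionality.
\end{enumerate}
By (T) and (O4), the comodule $H_{k,\le\la}/H_{k,<\la}$ is a nonzero sum of copies of the object corresponding to $\nabla_\la$. For $\la\in X_\ab$ it is an invertible bicomodule, so it has dimension one. Thus $H[\la]$ has positive rank at every point of $\Spec R$, and rank one if $\la\in X_\ab$. Moreover Lemma \ref{lem:vanishing} gives, for every \emph{closed} point $s$,
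\begin{equation}\label{eq:vanishing}
\Hom(V,H_s(Q)/H_s(P))=\Ext^1(V,H_s(Q)/H_s(P))=0
\end{equation}
whenever $P\subset Q$ are downward closed and $V$ is a finite-dimensional $H_s(P)$-comodule. Here we use that both functors commute with field extensions and with filtered unions in the second variable. The vanishing of $\Hom$ extends to infinite-dimensional $V$.

The following lemma carries information from the closed fibers to the base.

\begin{lem}\label{lem:rigid}
Let $\phi\colon N\to M$ be a morphism of comodules over a flat $R$-coalgebra, with $M$ projective over $R$. Let $I\subset R$ be the smallest ideal with $\phi(N)\subset IM$. If $\m$ is a maximal ideal and there is no nonzero comodule map $N/\m N\to M/\m M$, then $I=\m I$. In particular $\phi=0$ if this holds for all $\m$ and either $N$ is finitely generated over $R$ or $R$ is artinian.
\end{lem}
\begin{proof}
The ideal $I$ exists because $M$ is projective. It is generated by the values of linear forms on $\phi(N)$, and it is finitely generated if $N$ is. The map
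\[N\to IM/\m IM=(I/\m I)\otimes_{R/\m}M/\m M\]
factors through $N/\m N$, and its target is a sum of copies of the comodule $M/\m M$. So it vanishes, and $I=\m I$ by minimality. The last assertion follows from Nakayama's lemma.
\end{proof}

\begin{theo}\label{theo:existence}
Let $H$ be a split reductive Hopf algebra over $R$ and let $\L=K\cap X^+$ be a weight monoid.
\begin{enumerate}
\item We have $1\in H[0]$, $H_{\le\la}H_{\le\mu}\subset H_{\le\la+\mu}$ and $\mathsf S(H_{\le\la})\subset H_{\le-w_0\la}$. In particular $H(\L)$ is a sub-bialgebra.
\item There is a weight $\delta\in X_\ab$ in the interior of $K$. The module $H[\delta]$ is spanned by a group-like element $d$, and $dH(\L)=H(\L+\delta)=H(\L)d$. Moreover $H=\bigcup_nd^{-n}H(\L)$.
\item The algebra $H(\L)$ is finitely presented.
\end{enumerate}
\end{theo}
\begin{proof}
(1) The unit $R\to H$ and the product $H_{\le\la}\otimes H_{\le\mu}\to H$ are comodule maps. So is $\mathsf S\colon H_{\le\la}\to H$, for the coaction $h\mapsto h_{(2)}\otimes\mathsf S(h_{(1)})$ on the source. By (O1) and (ii), the closed fibers of the three sources have their coefficients in $H_{\le0}=H[0]$, $H_{\le\la+\mu}$ and $H_{\le-w_0\la}$ respectively. Compose each map with the projection to the corresponding quotient of $H$, and apply Lemma \ref{lem:rigid} and \eqref{eq:vanishing}.

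(2) To get $\delta$, sum the $W$-orbit of a lattice point in the interior of $K$. For $\chi\in X_\ab$, the module $H[\chi]=H_{\le\chi}$ is a coalgebra of rank one, so it is spanned by a unique group-like element $e^\chi$. By (1), $e^\chi e^{-\chi}=1$ and $e^\chi H(P)=H(P+\chi)=H(P)e^\chi$ for $P$ downward closed. Put $d\coloneqq e^\delta$. Every $\la\in X^+$ satisfies $\la+n\delta\in\L$ for large $n$, and (2) follows.

(3) Write $K=\bigcup_nn\Pi$ with $0\in\Pi$, and let $E\coloneqq\bigoplus_nH(n\Pi)t^n$. Since $H(\L)=E/(t-1)$, it suffices to treat $E$. Consider the complexes
\begin{equation}\label{eq:bar}
\bigoplus_{a+b+c=n}E_a\otimes E_b\otimes E_c\to\bigoplus_{a+b=n}E_a\otimes E_b\to E_n\to0\qquad(a,b,c>0),
\end{equation}
with maps $x\otimes y\otimes z\mapsto xy\otimes z-x\otimes yz$ and $x\otimes y\mapsto xy$. They are exact for $n>m$ in any connected graded algebra presented in degrees $\le m$. Conversely, suppose that they are exact for all $n>m$. Let $E'$ be the algebra generated by $E_1,\dots,E_m$ subject to the multiplication table in degrees $\le m$. Then $E'\to E$ is bijective, by induction on the degree.

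By Proposition \ref{prop:order}(1), there is $m$ such that \eqref{eq:bar} is exact for $n>m$ when $H=\bfO$. By right exactness the same $m$ works for every $\bfO_k$. By (T) it works for every closed fiber of $H$. The terms of \eqref{eq:bar} are finitely generated projective $R$-modules. By Nakayama's lemma the second map is surjective, so its kernel is finitely generated and commutes with base change. By Nakayama's lemma again, the first map is onto this kernel.
\end{proof}

A bialgebra map from $H(\L)$ to a Hopf algebra sends $d$ to a unit. So (2) shows that $H$ is the Hopf envelope of $H(\L)$. For $H=R[G]$ this says that $\M(\L)$ has unit group $G$.

\section{A finiteness theorem}\label{sec:finite}
Let $H$ be a split reductive Hopf algebra over $R$ and let $s\in\Spec R$ be any point. For a nonzero finite-dimensional subcoalgebra $C\subset H_s$, let $\Pi(C)$ be the smallest $W$-polytope $\Pi$ such that $C\subset H_s(\Pi)$. It is the convex hull of the $W$-orbits of those $\la$ for which $C$ has a nonzero projection to $H_s[\la]$. If $H_s=\bfO_k$, it is the convex hull of the weights of the comodule $C$, by Lemma \ref{lem:vanishing}.

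\begin{theo}\label{theo:finite}
With $\Pi\coloneqq\Pi(C)$, we have $C\cdot H_s(n\Pi)=H_s((n+1)\Pi)$ for all sufficiently large $n$.
\end{theo}

\subsection{Preliminary lemmas}
In this subsection we fix $(k,q)$ and write $\bfO,\grO$ for $\bfO_k,\grO_k$.

\begin{lem}\label{lem:noetherian}
Let $C,C'\subset\bfO$ be finite-dimensional subcoalgebras. Then $CC'=C'C$, and the graded algebra $\bigoplus_{n\ge0}C^nt^n$ is left and right noetherian. In particular every finitely generated sub-bialgebra of $\bfO$ is a noetherian domain.
\end{lem}
\begin{proof}
The first claim follows from (O3) by taking matrix coefficients. Choose a basis of the comodule $C$ consisting of vectors of weights $\xi_a$, and let $x_{ab}$ be the matrix coefficients. They span $C$. The isomorphism $C\otimes C\to C\otimes C$ of (O3) commutes with the coaction. This gives relations
\[x_{ab}x_{cd}=r\,x_{cd}x_{ab}+\sum *\,x_{a'b}x_{c'd}+\sum *\,x_{cd'}x_{ab'},\]
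where $r\in k^\times$ and the stars are scalars. In the first sum $(\xi_{a'},\xi_{c'})=(\xi_a-\beta,\xi_c+\beta)$, and in the second $(\xi_{b'},\xi_{d'})=(\xi_b+\beta,\xi_d-\beta)$, with $\beta>0$.

Let $h_{ab}$ be the pairing of $\xi_b-\xi_a$ with the sum of the positive coroots. In each term of the two sums, the factors have $h$-values $h_{ab}+j$ and $h_{cd}-j$ for some $j>0$. If $h_{ab}\ge h_{cd}$, then
\[(h_{ab}+j)^2+(h_{cd}-j)^2>h_{ab}^2+h_{cd}^2.\]
Filter $\bigoplus C^nt^n$ by giving the generator $x_{ab}t$ the degree $N-h_{ab}^2$, where $N$ is so large that all these degrees are positive. In the associated graded algebra any two generators commute up to a nonzero scalar. So that algebra is noetherian, and hence so is $\bigoplus C^nt^n$.

A finitely generated sub-bialgebra is generated by some $C$, so it is a quotient of $\bigoplus C^nt^n$. It is a domain by Proposition \ref{prop:order}.
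\end{proof}

\begin{lem}\label{lem:deep}
Let $V$ be a nonzero quotient of $\La_\la$, and let $\mu\in X^+$ be such that $\mu+\xi$ is dominant for every weight $\xi$ of $V$. Then the map $\La_{\la+\mu}\to V\otimes\La_\mu$ sending $\eta_{\la+\mu}$ to $\eta_\la\otimes\eta_\mu$ is injective.
\end{lem}
\begin{proof}
Choose a basis $x_1=\eta_\la,x_2,\dots,x_m$ of $V$, of weights $\xi_j$, such that $\xi_l>\xi_j$ implies $l<j$. Let $N_j\subset V\otimes\La_\mu$ be generated by the $x_l\otimes\eta_\mu$ with $l\le j$. For weight vectors $x,y$, the vector $F_i^{(n)}(x\otimes y)$ is a nonzero multiple of $x\otimes F_i^{(n)}y$ plus terms whose second factor has larger weight. By descending induction on that weight, $N_m=V\otimes\La_\mu$.

The image of $x_j\otimes\eta_\mu$ in $N_j/N_{j-1}$ is killed by all $E_i^{(n)}$ with $n>0$. So $N_j/N_{j-1}$ is a quotient of $\La_{\mu+\xi_j}$. Since the character of $V$ is $W$-invariant, Weyl's character formula gives
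\[\dim(V\otimes\La_\mu)=\sum_j\dim\La_{\mu+\xi_j}.\]
Hence $N_j/N_{j-1}\cong\La_{\mu+\xi_j}$ for all $j$. The case $j=1$ is the lemma.
\end{proof}

\begin{lem}\label{lem:ray}
Let $\la\in X^+$ and let $D\subset\grO_\la$ be the image of $\cf(L_\la)\subset\bfO_{\le\la}$. Then $D\cdot\grO_{m\la}=\grO_{(m+1)\la}$ for all sufficiently large $m$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:vanishing}, $D$ is a nonzero submodule of $\nabla_{(\la,\la)}$. So its contravariant dual is a nonzero quotient of $\La_{(\la,\la)}$. Choose $\mu\in X^+$ with all $\langle\alpha_i^\vee,\mu\rangle$ large. Apply Lemma \ref{lem:deep} to the root datum $\Psi\times\Psi$ and transpose, using (O4). We get
\[D\cdot\grO_{\mu+m\la}=\grO_{\mu+(m+1)\la}\quad\text{for all }m\ge0.\]
Thus $M\coloneqq\bigoplus_m\grO_{\mu+m\la}t^m$ is a finitely generated left module over $B\coloneqq\bigoplus_mD^mt^m$. The algebra $B$ is a quotient of $\bigoplus_m\cf(L_\la)^mt^m$, so it is noetherian by Lemma \ref{lem:noetherian}. Since $\grO$ is a domain, right multiplication by a nonzero element of $\grO_\mu$ embeds the left $B$-module $\bigoplus_m\grO_{m\la}t^m$ into $M$. This module is therefore finitely generated, which is the claim.
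\end{proof}

\begin{lem}\label{lem:PRV}
Let $V$ be a representation and let $\xi$ be a vertex of the convex hull of its weights. If $\la$ and $\la-\xi$ are both dominant, then $L_\la$ is a composition factor of $\La_{\la-\xi}\otimes V$.
\end{lem}
\begin{proof}
Let $x$ be a nonzero vector of weight $-\xi$ in the dual representation $V^*$. Fix $i$ and put $a\coloneqq\langle\alpha_i^\vee,\xi\rangle$. The line $-\xi+\QQ\alpha_i$ meets the weight polytope of $V^*$ in a segment. This segment has $-\xi$ as an endpoint and is stable under the reflection in $\alpha_i$, so its other endpoint is $-\xi+a\alpha_i$. Therefore $E_i^{(n)}x=0$ for $n>\max(0,a)$ and $F_i^{(n)}x=0$ for $n>\max(0,-a)$. By dominance,
\[\langle\alpha_i^\vee,\la\rangle\ge\max(0,a),\qquad\langle\alpha_i^\vee,\la-\xi\rangle\ge\max(0,-a).\]
So (O2) gives a nonzero map ${}^\omega\La_\la\otimes\La_{\la-\xi}\to V^*$. By adjunction we get a nonzero map from $\La_{\la-\xi}\otimes V$ to a dual of ${}^\omega\La_\la$. This dual has simple socle $L_\la$.
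\end{proof}

\subsection{Proof of the finiteness theorem}
\begin{proof}[Proof of Theorem \ref{theo:finite}]
\emph{Step 1.} Suppose that $H_s=\bfO_k$, and keep the notations of the previous subsection. For $n\ge1$ put $J_n\coloneqq C\cdot\bfO((n-1)\Pi)\subset\bfO(n\Pi)$. Consider the finitely generated monoid
\[\Sigma\coloneqq\{(\mu,n)\mid n\in\ZZ_{\ge0},\ \mu\in n\Pi\cap X^+\}.\]
Its nonzero elements have $n\ge1$. For such an element let $\bar J_{\mu,n}$ be the image of $J_n\cap\bfO_{\le\mu}$ in $\grO_\mu$, and call $(\mu,n)$ \emph{good} if $\bar J_{\mu,n}=\grO_\mu$. We have
\begin{equation}\label{eq:ideal}
\bar J_{\mu,n}\cdot\grO_{\mu'}\subset\bar J_{\mu+\mu',n+n'}\quad\text{for }(\mu',n')\in\Sigma.
\end{equation}
So the good elements form an ideal of $\Sigma$, by (O4).

We claim that every nonzero $(\mu,n)\in\Sigma$ has a good multiple. Let $F$ be the face of $\Pi$ that contains $y\coloneqq\mu/n$ in its relative interior. It is stable under the simple reflections fixing $\mu$. Hence it has a vertex $\xi$ with $\langle\alpha_i^\vee,\xi\rangle\le0$ whenever $\langle\alpha_i^\vee,\mu\rangle=0$. For large $N$, the weight $N\mu-\xi$ is then dominant, and
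\[\frac{N\mu-\xi}{Nn-1}=y+\frac{y-\xi}{Nn-1}\in F.\]
By Lemmas \ref{lem:PRV} and \ref{lem:noetherian},
\[\cf(L_{N\mu})\subset\cf(\La_{N\mu-\xi})\cdot C=C\cdot\cf(\La_{N\mu-\xi})\subset J_{Nn}.\]
So $\bar J_{N\mu,Nn}$ contains the image of $\cf(L_{N\mu})$. By Lemma \ref{lem:ray} and \eqref{eq:ideal}, some multiple of $(N\mu,Nn)$ is good. This proves the claim.

Applying the claim to a finite set of generators of $\Sigma$, we see that all but finitely many elements of $\Sigma$ are good. So for large $n$, the element $(\mu,n)$ is good for every $\mu\in n\Pi\cap X^+$. Induction on $\mu$ then gives $\bfO_{\le\mu}\subset J_n$, that is, $J_n=\bfO(n\Pi)$.

\emph{Step 2.} Suppose that $s$ is a closed point. Neither $\Pi(C)$ nor the assertion is affected by a field extension. So this case follows from Step 1 and (T).

\emph{Step 3.} In general, choose a valuation ring $R'$ of $\kappa(s)$ that receives $R$ and whose closed point lies over a closed point of $\Spec R$. Then $H'\coloneqq H\otimes_RR'$ is a split reductive Hopf algebra over $R'$. Put $C'\coloneqq C\cap H'$. The module $H'(\Pi)/C'$ is finitely generated and torsion-free, hence free. So $C'$ is a direct summand of $H'$ and a subcoalgebra. Its reduction $C_0$ is a nonzero subcoalgebra of the closed fiber, with $\Pi(C_0)\subset\Pi$. By Lemma \ref{lem:rigid} and \eqref{eq:vanishing}, $C'\subset H'(\Pi(C_0))$. Hence $\Pi(C_0)=\Pi$. By Step 2 and Nakayama's lemma, the product map $C'\otimes H'(n\Pi)\to H'((n+1)\Pi)$ is surjective for large $n$. We conclude by passing to the generic fiber.
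\end{proof}

\section{Quantum reductive monoids: classification}\label{sec:classification}
Throughout this section $H$ is a split reductive Hopf algebra over $R$.

\subsection{The weight monoid of a sub-bialgebra}
Fix $s\in\Spec R$. We call a sub-bialgebra $A\subset H_s$ \emph{full} if it lies in no proper Hopf subalgebra. Recall that $A$ is \emph{normal} if no strictly larger sub-bialgebra of $H_s$ is a finitely generated left $A$-module.

\begin{prop}\label{prop:normalization}
Let $A\subset H_s$ be a full finitely generated sub-bialgebra. There is a smallest weight monoid $\L=\L(A)$ with $A\subset H_s(\L)$. Moreover $H_s(\L)$ is the largest sub-bialgebra containing $A$ that is a finitely generated left $A$-module. In particular $A$ is normal if and only if $A=H_s(\L)$.
\end{prop}
\begin{proof}
Choose a finite-dimensional subcoalgebra $C\ni1$ that generates $A$. Put $\Pi\coloneqq\Pi(C)$ and $K\coloneqq\bigcup_nn\Pi$. Then $K$ is the smallest $W$-stable convex cone with $A\subset H_s(K)$. Let $K'$ be its linear span. By Theorem \ref{theo:existence}(1), $H_s(K')$ is a Hopf subalgebra, so it equals $H_s$. As all $H_s[\la]$ are nonzero, $K'=X_\QQ$. Thus $\L\coloneqq K\cap X^+$ is a weight monoid. By Theorem \ref{theo:finite} we have $H_s(\L)=A\cdot H_s(n_0\Pi)$ for some $n_0$. So $H_s(\L)$ is a finitely generated left $A$-module.

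Let $A'\supset A$ be a sub-bialgebra that is a finitely generated left $A$-module. Take $\delta$ as in Theorem \ref{theo:existence}. Then $A'\subset H_s(K-j\delta)$ for some $j$. Let $C'\subset A'$ be a nonzero finite-dimensional subcoalgebra and put $\Pi'\coloneqq\Pi(C')$. By Theorem \ref{theo:finite} there are $n_1$ and $j'$ such that, for all $n\ge n_1$,
\[H_s(n\Pi')\subset A'\cdot H_s(n_1\Pi')\subset H_s(K-j'\delta).\]
So each dominant vertex $\xi$ of $\Pi'$ satisfies $n\xi+j'\delta\in K$ for all large $n$, whence $\xi\in K$. Therefore $C'\subset H_s(\L)$. Since $A'$ is the union of such $C'$, we get $A'\subset H_s(\L)$.
\end{proof}

For quantum groups, normality is a property of the underlying ring.

\begin{prop}\label{prop:conductor}
Let $A\subset\bfO_k$ be a full finitely generated sub-bialgebra, let $\L\coloneqq\L(A)$, and let $d$ be as in Theorem \ref{theo:existence}. Then $d$ is central and $d^N\bfO_k(\L)\subset A$ for some $N>0$. Consequently $A$ is normal if and only if it is a maximal order.
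\end{prop}
\begin{proof}
The element $d$ is the matrix coefficient of the one-dimensional representation $\La_\delta$. Since $\delta$ vanishes on all coroots, the flip $V\otimes\La_\delta\to\La_\delta\otimes V$ is equivariant for every $V$. So $d$ is central.

By Lemma \ref{lem:noetherian} and Proposition \ref{prop:normalization}, $\bfO_k(\L)$ is a noetherian left $A$-module. Hence $d^n\in\sum_{0\le j<n}Ad^j$ for some $n$. A group-like element that lies in a finite sum of subcoalgebras lies in one of them. Indeed, otherwise choose for each summand a linear form that kills it and takes the value $1$ on the element. The convolution product of these forms kills the sum and takes the value $1$ on the element, which is absurd. We conclude that $d^m\in A$ for some $m>0$.

Now $B\coloneqq A[d^{-m}]$ is a noetherian sub-bialgebra, and $\bfO_k=\bfO_k(\L)[d^{-m}]$ is a finitely generated left $B$-module. Let $c\in\Mat_l(B)$ be the coefficient matrix of a finite-dimensional $B$-comodule. It is invertible over $\bfO_k$, with inverse $\mathsf S(c)$. The increasing chain of left $B$-modules $\Mat_l(B)c^{-j}\subset\Mat_l(\bfO_k)$ stabilizes, so $c^{-1}\in\Mat_l(B)$. Thus $B$ is a Hopf subalgebra, and $B=\bfO_k$ because $A$ is full. Clearing denominators in finitely many module generators gives $d^N\bfO_k(\L)\subset A$.

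If $A$ is a maximal order, this inclusion forces $A=\bfO_k(\L)$. The converse is Proposition \ref{prop:order}(2).
\end{proof}

\subsection{The classification theorem}
\begin{defi}
An \emph{$H$-monoid} is a pair $(A,\iota)$, where $A$ is an $R$-bialgebra that is finitely generated as an algebra, and $\iota\colon A\to H$ is a bialgebra map that identifies each fiber $A_s$ with a full normal sub-bialgebra of $H_s$.
\end{defi}

\begin{theo}\label{theo:classification}
Let $H$ be a split reductive Hopf algebra over a nonzero commutative ring $R$.
\begin{enumerate}
\item For every $H$-monoid $(A,\iota)$, the function $s\mapsto\L(A_s)$ is locally constant on $\Spec R$. If it is constant with value $\L$, then $\iota$ is an isomorphism onto $H(\L)$.
\item If $\Spec R$ is connected, then $\L\mapsto H(\L)$ is an isomorphism from the poset of weight monoids to the poset of isomorphism classes of $H$-monoids.
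\end{enumerate}
\end{theo}
\begin{proof}
\emph{Step 1.} Fix a weight monoid $\L$, and let $I\subset R$ be the smallest ideal with $\iota(A)\subset H(\L)+IH$. The right hand side is a subalgebra, so this inclusion can be tested on finitely many generators of $A$. Hence $I$ is finitely generated. Since $H/H(\L)$ is projective, we have
\[V(I)=\{s\in\Spec R\mid\L(A_s)\subset\L\}.\]
View $A$ as an $H$-comodule through $\iota$. Then $A\to H/H(\L)$ is a comodule map. Let $\m\supset I$ be a maximal ideal. The comodule $A/\m A$ has its coefficients in $H(\L)/\m H(\L)$. So $I=\m I$ by \eqref{eq:vanishing} and Lemma \ref{lem:rigid}, and $I_\m=0$ by Nakayama's lemma. It follows that $I=I^2$, so $I$ is generated by an idempotent. In particular $V(I)$ is open and closed.

\emph{Step 2.} Choose a $W$-polytope $\Pi_0\ni0$ such that $H(\Pi_0)$ contains the images of a finite set of generators of $A$. Each $A_s$ is generated by the subcoalgebra $C_s\coloneqq A_s\cap H_s(\Pi_0)$, and $\L(A_s)$ is determined by $\Pi(C_s)\subset\Pi_0$. So $\L(A_s)$ takes finitely many values. By Step 1, each of its level sets is a finite Boolean combination of open and closed sets. Thus it is locally constant.

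\emph{Step 3.} Suppose that $\L(A_s)=\L$ for all $s$. Then the idempotent in Step 1 is zero, so $\iota$ factors through $H(\L)$. By Proposition \ref{prop:normalization}, the map $A\to H(\L)$ is bijective on every fiber. Its target is projective over $R$, and it is finitely presented by Theorem \ref{theo:existence}. So the map is an isomorphism by Lemma \ref{lem:fiberwise}. This proves (1).

\emph{Step 4.} By Theorem \ref{theo:existence}, $H(\L)$ is a finitely generated bialgebra whose fibers are full sub-bialgebras. Clearly $\L(H_s(\L))=\L$, so the fibers are normal by Proposition \ref{prop:normalization}. Hence $H(\L)$ is an $H$-monoid. A homomorphism $H(\L)\to H(\L')$ over $H$ is an inclusion, and it exists if and only if $\L\subset\L'$. Together with (1), this proves (2).
\end{proof}

\begin{cor}\label{cor:quantum}
Theorem \ref{theo:intro} and Corollary \ref{cor:intro} hold.
\end{cor}
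\begin{proof}
By Proposition \ref{prop:conductor}, over an affine open $\Spec R\subset S$ the quantum reductive $G$-monoids are exactly the $\bfO_R$-monoids. So $\L(A_s)$ is locally constant on $S$, hence constant with some value $\L$. Then $\iota$ is an isomorphism onto $\bfO_S(\L)$ over every affine open. The other assertions of Theorem \ref{theo:intro} follow from Step 4 above, Theorem \ref{theo:existence} and Proposition \ref{prop:conductor}.

For Corollary \ref{cor:intro}, we check Definition \ref{def:intro} with $q=1$. The unit group $G_s$ is open in the integral scheme $\M_s$ by \cite[II, \S2, 3.6]{DG}, which gives (i). The map $g\mapsto(g,g^{-1})$ is a closed immersion of the unit group into $\M_s\times\M_s$, which gives (ii). A commutative noetherian normal domain is a maximal order, which gives (iii).
\end{proof}

\subsection{Two examples}\label{sec:examples}
\begin{rqe}
Finite generation cannot be weakened to finite generation of the fibers, even if $A$ is flat and commutative. Let $R$ be the ring of continuous real functions on $[0,1]$, whose spectrum is connected. Let $I$ be the ideal of functions vanishing near $0$. Then $R/I$ is flat over $R$. So $A\coloneqq R[x]\oplus\bigoplus_{n>0}Ix^{-n}$ is a flat sub-bialgebra of $R[x^{\pm1}]$, and the inclusion is injective on fibers. Every fiber of $\Spec A$ is $\mathbb A^1$ or $\mathbb G_m$, and both occur.
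\end{rqe}

\begin{rqe}
The existence part fails for smooth affine group schemes with connected fibers that are only generically reductive. Let $k$ have characteristic $0$, let $T=\mathbb G_m^3$, and let $\mathfrak p\subset k[x,y,z]$ be the ideal of the curve $(t^{25},t^{29},t^{72})$. Over $R=k[\pi]$, the ring $H\coloneqq k[T][\pi,\pi^{-1}\mathfrak p]$ is the coordinate ring of a smooth group scheme. It equals $T$ where $\pi\ne0$, and its fiber at $\pi=0$ is $\mathbb G_m\times\mathbb G_a^2$.

Suppose that $\iota\colon A\to H$ is injective on all fibers and that the generic fiber of $A$ is $k(\pi)[x,y,z]$. Then the cokernel of $\iota$ is torsion-free, so
\[\iota(A)=H\cap k(\pi)[x,y,z]=\bigoplus_{n\in\ZZ}\mathfrak p^{(n)}\pi^{-n}.\]
Here $\mathfrak p^{(n)}$ is the symbolic power for $n>0$ and is $k[x,y,z]$ for $n\le0$. By Goto, Nishida and Watanabe \cite{GNW}, the part $n\ge0$ of this graded ring is not finitely generated. Hence $A$ is not finitely generated.
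\end{rqe}

\section{A study of deformations}\label{sec:deformation}
Let $R$ be an artinian local ring with maximal ideal $\m$ and residue field $k$, and let $H_0$ be a split reductive Hopf algebra over $k$. A \emph{deformation} of a $k$-coalgebra, bialgebra or Hopf algebra is a flat object of the same kind over $R$, together with an identification of its reduction with the given one. Morphisms of deformations reduce to the identity. Recall that flat $R$-modules are free.

\begin{lem}\label{lem:lift}
Let $Q$ be downward closed and let $A$ be a deformation of the coalgebra $H_0(Q)$. Then the decomposition of $H_0(Q)$ lifts to a decomposition $A=\bigoplus_{\la\in Q}A[\la]$ such that $A(P)$ is a subcoalgebra for every downward closed $P\subset Q$. If $N$ is an $A$-comodule and $N/\m N$ is an $H_0(P)$-comodule, then every comodule map $N\to A$ lands in $A(P)$. In particular the $A(P)$ do not depend on the choice of the decomposition.
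\end{lem}
\begin{proof}
Let $P$ be finite. We first lift $N_0\coloneqq H_0(P)$ to a subcomodule of $A$ that is a direct summand, by induction on the length of $R$. Choose $0\ne\epsilon\in\m$ with $\m\epsilon=0$, and a lift over $R/(\epsilon)$. Choose a decomposition of modules $A=N\oplus M$ in which $N$ reduces to this lift. Put $M_0\coloneqq H_0(Q)/N_0$. The component $N\to M\otimes A$ of the coproduct has the form $\epsilon z$ for a linear map $z\colon N_0\to M_0\otimes H_0(Q)$. By coassociativity, $z$ is a $1$-cocycle in the complex $\Hom_k(N_0,M_0\otimes H_0^{\otimes\bullet})$, which computes $\Ext^\bullet(N_0,M_0)$. Replacing $N$ by the graph of $\epsilon g$, for $g\colon N_0\to M_0$, changes $z$ by the coboundary of $g$. By \eqref{eq:vanishing} we can arrange that $z=0$. Call the resulting subcomodule $A(P)$.

The assertion on comodule maps follows from Lemma \ref{lem:rigid} and \eqref{eq:vanishing}, applied with target $A/A(P)$. It shows that $A(P)$ increases with $P$. It also shows that the coefficients of $A(P)$ lie in $A(P)$, so that $A(P)$ is a subcoalgebra. Let $A[\la]$ be spanned by lifts to $A_{\le\la}$ of a basis of $H_0[\la]$. Since $\m$ is nilpotent, $A=\bigoplus A[\la]$ and $A(P)=\bigoplus_{\la\in P}A[\la]$. An infinite $P$ is a directed union of finite downward closed sets. So $A(P)$ is again a subcoalgebra, and Lemma \ref{lem:rigid} applies as before.
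\end{proof}

\begin{theo}\label{theo:deformation}
Every Hopf algebra deformation $H$ of $H_0$ is split reductive, with canonical subcoalgebras $H(P)$. For each weight monoid $\L$, the functor $H\mapsto H(\L)$ is an equivalence from Hopf algebra deformations of $H_0$ to bialgebra deformations of $H_0(\L)$.
\end{theo}
\begin{proof}
The first assertion is Lemma \ref{lem:lift} for $Q=X^+$. The functor is fully faithful because $H$ is the Hopf envelope of $H(\L)$.

Let $A$ be a bialgebra deformation of $H_0(\L)$, decomposed as in Lemma \ref{lem:lift}. Applying that lemma to the product maps gives $A_{\le\la}A_{\le\mu}\subset A_{\le\la+\mu}$. Take $\delta$ as in Theorem \ref{theo:existence}. The coalgebra $A[\delta]$ has rank one, so it is spanned by a group-like element $d$. Left and right multiplication by $d$ are maps of free modules $A\to A(\L+\delta)$. They are bijective modulo $\m$, hence bijective. So $d$ is not a zero divisor and $dA=Ad$.

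The Ore localization $H\coloneqq A[d^{-1}]=\bigcup_nd^{-n}A$ is flat and reduces to $H_0$. Since $d$ is group-like, the coproduct and counit extend to $H$. Let $\mathsf S'\colon H\to H$ be a linear lift of the antipode of $H_0$. The convolution products $\mathrm{id}*\mathsf S'$ and $\mathsf S'*\mathrm{id}$ differ from the convolution unit by maps with values in $\m H$, so they are invertible. Thus $\mathrm{id}$ is convolution invertible, and $H$ is a Hopf algebra.

By Lemma \ref{lem:lift}, the comodule map $A\to H$ lands in $H(\L)$. The resulting map of free modules $A\to H(\L)$ is bijective modulo $\m$, hence bijective.
\end{proof}

\begin{rqe}
Let $\hat R$ be a complete noetherian local ring with residue field $k$, and let $(H_n)$ be a compatible system of Hopf algebra deformations of $H_0$ over its quotients by the powers of the maximal ideal. The modules $H_n[\la]$ can be chosen compatibly. By Theorem \ref{theo:existence}(1), all structure maps pass to $H\coloneqq\bigoplus_\la\varprojlim_nH_n[\la]$, which is then a split reductive Hopf algebra over $\hat R$. So Theorem \ref{theo:classification} applies to every formal deformation of a reductive or quantum group, including those in mixed characteristic. No description of the generic fiber is needed.
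\end{rqe}

\appendix
\section{A fiberwise criterion for noncommutative algebras}\label{sec:appendix}
The following is a noncommutative analogue of the isomorphism criterion in \cite[17.9.5]{EGA}.

\begin{lem}\label{lem:fiberwise}
Let $\phi\colon A\to B$ be a homomorphism of associative $R$-algebras. Suppose that $A$ is finitely generated and that $B$ is flat and finitely presented. If $\phi_s$ is bijective for every $s\in\Spec R$, then $\phi$ is bijective.
\end{lem}
\begin{proof}
\emph{Step 1.} Suppose that $\phi$ is surjective. Its kernel $N$ is a finitely generated two-sided ideal, and $N_s=0$ for all $s$ because $B$ is flat. If $N\ne0$, then it has a simple quotient bimodule $M$. Each element of $R$ acts on $M$ either by zero or bijectively. So $M$ is a vector space over a residue field $\kappa(s)$, which contradicts $N_s=0$. Hence $\phi$ is bijective.

\emph{Step 2.} Suppose that $\phi$ is not surjective. Consider the ideals $I\subset R$ with $\phi(A)+IB\ne B$. Since $\phi(A)+IB$ is a subalgebra and $B$ is finitely generated, Zorn's lemma gives a maximal such $I$. Replace $R$ by $R/I$. Then the $R$-module $Q\coloneqq B/\phi(A)$ is nonzero, and $Q=fQ$ for every nonzero $f\in R$. In particular $R$ is a domain.

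Let $f\in R$ be nonzero. By Step 1, the map $A/fA\to B/fB$ is bijective. Suppose that $fb=\phi(a)$ with $a\in A$ and $b\in B$. Then $a=fa'$ for some $a'$, and $b=\phi(a')$ because $B$ is torsion-free. So $Q$ is torsion-free. Its generic fiber is zero by assumption, so $Q=0$. This is a contradiction.
\end{proof}

\begin{thebibliography}{EGNO}
\bibitem[BG]{BG} K. A. Brown and K. R. Goodearl, \emph{Lectures on algebraic quantum groups}, Birkh\"auser, 2002.
\bibitem[Cal]{Cal} P. Caldero, \emph{Toric degenerations of Schubert varieties}, Transform. Groups \textbf{7} (2002), 51--60; arXiv:math/0012165.
\bibitem[CJ]{CJ} J. Chi and S. Jacques, \emph{Reductive monoids over general base}, arXiv:2607.00322.
\bibitem[DG]{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques}, Tome I, Masson, 1970.
\bibitem[Don]{Don} S. Donkin, \emph{On Schur algebras and related algebras, I}, J. Algebra \textbf{104} (1986), 310--328.
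\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).
\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.
\bibitem[Gan]{Gan} I. Ganev, \emph{The wonderful compactification for quantum groups}, J. London Math. Soc. \textbf{99} (2019), 778--806.
\bibitem[GNW]{GNW} S. Goto, K. Nishida and K. Watanabe, \emph{Non-Cohen--Macaulay symbolic blow-ups for space monomial curves and counterexamples to Cowsik's question}, Proc. Amer. Math. Soc. \textbf{120} (1994), 383--392.
\bibitem[Gro]{Gro} F. D. Grosshans, \emph{Contractions of the actions of reductive algebraic groups in arbitrary characteristic}, Invent. Math. \textbf{107} (1992), 127--133.
\bibitem[LR]{LR} T. H. Lenagan and L. Rigal, \emph{Quantum analogues of Schubert varieties in the grassmannian}, Glasgow Math. J. \textbf{50} (2008), 55--70.
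\bibitem[Lit]{Lit} P. Littelmann, \emph{Cones, crystals, and patterns}, Transform. Groups \textbf{3} (1998), 145--179.
\bibitem[L1]{L1} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[L2]{L2} G. Lusztig, \emph{Study of a $\mathbf Z$-form of the coordinate ring of a reductive group}, J. Amer. Math. Soc. \textbf{22} (2009), 739--769.
\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, revised edition, Amer. Math. Soc., 2001.
\bibitem[PRV]{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. \textbf{85} (1967), 383--429.
\bibitem[Ren]{Ren} L. E. Renner, \emph{Linear algebraic monoids}, Springer, 2005.
\bibitem[RZ]{RZ} L. Rigal and P. Zadunaisky, \emph{Quantum toric degeneration of quantum flag and Schubert varieties}, arXiv:1902.07675.
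\bibitem[Rit]{Rit} A. Rittatore, \emph{Algebraic monoids and group embeddings}, Transform. Groups \textbf{3} (1998), 375--396.
\bibitem[Sch]{Sch} P. Schauenburg, \emph{Hopf bi-Galois extensions}, Comm. Algebra \textbf{24} (1996), 3797--3825.
\bibitem[Vin]{Vin} E. B. Vinberg, \emph{On reductive algebraic semigroups}, Amer. Math. Soc. Transl. Ser. 2 \textbf{169} (1995), 145--182.
\end{thebibliography}
\end{document}
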